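\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\eu}{\mathrm e}
\newcommand{\PSL}{\mathrm{PSL}_2(\Z)}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title[Genus-4 fibrations and handle monodromies]
{Genus-4 Lefschetz fibrations and handle monodromies on the BMY line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the holomorphic genus-4 Lefschetz fibrations on compact complex
ball quotients, and show that no smaller fiber genus occurs. Over a genus-2
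base there are exactly 7044 isomorphism classes, of which Baykur, Stipsicz and
Szab\'o described 65. We prove that handle monodromies of Lefschetz fibrations
on ball quotients are pseudo-Anosov in every fiber genus and for every choice
of handle generators. Those authors conjectured the same for all loops that
are nontrivial in the base. We disprove this with holomorphic counterexamples.
\end{abstract}
\maketitle

\section{Introduction}

A complex surface of general type lies on the Bogomolov--Miyaoka--Yau (BMY)
line $\eu=3\sigma$ exactly when it is a compact quotient of the ball $\BB^2$
\cite{Yau}. Baykur, Stipsicz and Szab\'o \cite{BSS} gave explicit monodromies
for two kinds of Lefschetz fibrations on this line. One is a genus-19
fibration over the torus, whose total space is $s$-cobordant to the
Cartwright--Steger surface. The other is a family of 65 holomorphic genus-4
fibrations over a genus-2 curve, on 45 diffeomorphism types, obtained by
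twisting the Bauer--Catanese surfaces \cite{BC}.

Our first theorem finds all holomorphic genus-4 examples. As in
\cite[Section~3]{BSS}, view $\Sigma_4$ as the curve $\eta^5=t^3-4t$, and let
$U,V\in\Mod(\Sigma_4)$ lift the two half twists of the finite branch points.
Then $Z=(UV)^3$ generates the deck group, $U^{10}$ is a separating Dehn
twist, and $\cG=\langle U,V\rangle$ is a central extension of $\PSL$ by
$\langle Z\rangle\cong\Z_5$.

Call a triangulation $T$ of a closed connected oriented surface
\emph{$10$--regular} if every vertex has degree $10$. Loops and multiple
edges are allowed. These triangulations are the quotients of the Farey
tessellation by the torsion-free finite-index subgroups $H_T<\PSL$ whose
cusps all have width $10$. Let $\cL_T$ be the set of homomorphic lifts
$H_T\to\cG$ that send positive loops around the cusps to conjugates of
$U^{10}$.

\begin{mainthm}\label{thm:A}
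Let $f:X\to B$ be a holomorphic Lefschetz fibration on a compact ball
quotient, with fiber genus $g$ and base genus $b$. Then $g\ge4$. If $g=4$,
then $b\geq2$,
\[
 (\eu(X),\sigma(X))=(15(b-1),\,5(b-1)),
\]
and there are exactly $3(b-1)$ singular fibers, each consisting of two
totally geodesic genus-2 curves meeting once.

For every $10$--regular triangulation $T$ of $\Sigma_b$, the set $\cL_T$ is
an affine space over $H^1(\Sigma_b;\Z_5)$, and each of its elements is the
monodromy of such a genus-4 fibration. This gives a bijection
\[
 \bigsqcup_T\ \cL_T/\Aut(T)\ \longrightarrow\
 \left\{\begin{array}{c}\text{isomorphism classes of holomorphic genus-4}\\
 \text{Lefschetz fibrations on compact ball quotients}\end{array}\right\}.
\]
For $b=2$ there are exactly $7044$ classes, on at least $3522$
diffeomorphism types of total spaces.
\end{mainthm}

There are twenty triangulations for $b=2$, and the family of \cite{BSS} comes
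from one of them. The proof studies the curve of inflection points of the
fibers. In genus 4 this curve attains equality in the Schwarz inequality
$f^*\omega_B\le\omega_X$, an inequality that Koziarz and Mok \cite{KM} used
to exclude smooth fibrations on ball quotients. It follows that the punctured
base covers a Teichm\"uller curve. That step is a form of the Arakelov
equality criterion of M\"oller \cite{Moller}, and we prove it by a curvature
calculation of the kind introduced by Forni \cite{Forni}.

Our second theorem concerns handle monodromies. By
\cite[Corollary~5.4]{BSS}, they are pseudo-Anosov for holomorphic genus-4
fibrations on ball quotients. For the genus-19 example, one pair of handle
maps is treated there by a computer calculation. Earlier, Dashyan
\cite{Dashyan} studied pseudo-Anosov monodromies on Hirzebruch's ball
quotient. We remove the restriction on the genus, and we do not need a
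complex structure.

\begin{mainthm}\label{thm:B}
Let $f:X\to B$ be a smooth Lefschetz fibration with $g\ge2$ and $b\geq1$.
Suppose that $X$ is aspherical and $\pi_1(X)$ contains no $\Z^2$. If a loop
$\gamma$ of regular values lifts to an embedded line in the universal cover
of $B$, then its monodromy is pseudo-Anosov. In particular, this holds for
every simple loop that is nontrivial in $B$, and hence for every choice of
handle generators.
\end{mainthm}

The hypotheses hold for all compact ball quotients, and for the genus-19
fibration of \cite{BSS}. Conjecture~5.5 of \cite{BSS} asserts that, for a
holomorphic Lefschetz fibration on a compact ball quotient, the monodromy
along \emph{every} loop that is nontrivial in $\pi_1(B)$ is pseudo-Anosov.
This is false, so the condition on $\gamma$ in Theorem~\ref{thm:B} cannot be
dropped.

\begin{mainthm}\label{thm:C}
There is a compact ball quotient carrying infinitely many holomorphic
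Lefschetz fibrations over elliptic curves, with at most one node in each
fiber, that have the following property. Some loop of regular values is
nontrivial in the base, and its monodromy fixes a nonseparating simple closed
curve.
\end{mainthm}

The construction uses Eyssidieux's method of producing holomorphic
$1$--forms from the commensurator, as presented by Llosa Isenrich and Py
\cite[Theorem~24]{LP}. It does not give an explicit fiber genus, and it
leaves the conjecture open for bases of genus at least two.

In Section~\ref{ssec:19} we show that the genus-19 fibration of \cite{BSS}
also has such loops. Its authors expect it to be the Albanese fibration of
the Cartwright--Steger surface, in which case it is a further holomorphic
counterexample. We neither prove nor use this identification; see \cite{AY}
for work on the Albanese monodromy.

\smallskip
\noindent\emph{Conventions.}
Fibers are closed and connected, and $F$ denotes a regular fiber. We write
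$n$ for the number of critical points, $S\subset B$ for the set of critical
values, $B^\circ=B\setminus S$, and $\mu:\pi_1(B^\circ)\to\Mod(F)$ for the
monodromy. The image of $\gamma$ in $\pi_1(B)$ is $\bar\gamma$. Dehn twists
are right-handed, and maps are composed from right to left. An isomorphism of
fibrations is smooth and preserves the orientations of fiber and base.
Triangulations are counted up to orientation-preserving isomorphism, and
$\Aut(T)$ preserves orientation. Balls and hyperbolic surfaces have
holomorphic sectional curvature $-1$.

\section{Genus-4 Lefschetz fibrations on ball quotients}

Let $f:X\to B$ be a holomorphic Lefschetz fibration on a compact ball
quotient. Put $K=K_X$ and $\beta=2b-2$. We have $n>0$ by
\cite[Corollary~2]{KM}. Sections~\ref{ssec:inflection} and~\ref{ssec:flat}
construct a flat structure on a genus-4 fiber, Section~\ref{ssec:covers}
identifies it, and Section~\ref{ssec:class} proves Theorem~\ref{thm:A}.

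\subsection{The inflection divisor}\label{ssec:inflection}

A curve $C\subset X$ has area $\frac{4\pi}{3}K\cdot C$. If $C$ is irreducible
and its normalization has genus $h$, then $h\ge2$ and
$K\cdot C\le3(h-1)$ by the Schwarz lemma. By the Gauss equation, equality
holds exactly when $C$ is totally geodesic. Summing over the components of a
fiber with $\delta$ nodes, as in the proof of \cite[Corollary~5.4]{BSS},
gives $2g-2\le3(g-1-\delta)$. We conclude the following.

\begin{lemma}\label{lem:genus}
We have $g\ge4$. If $g=4$, each singular fiber has one node and totally
geodesic components, and no smooth fiber is totally geodesic.\qed
\end{lemma}

Assume from now on that $g=4$. Let $(x,y)$ be local affine coordinates for
the projective structure that $X$ inherits from $\BB^2\subset\mathbb{CP}^2$.
Let $t$ be a local coordinate on $B$, and put $h=t\circ f$ and
\[
 \cI=h_y^2h_{xx}-2h_xh_yh_{xy}+h_x^2h_{yy}.
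\]
This is the Hessian of $h$ evaluated on the vector $(h_y,-h_x)\in\ker dh$. A
projective change of coordinates changes the Hessian by a symmetric product
of $dh$ with a $1$--form, which vanishes on $\ker dh$. Replacing $h$ by
$\psi(h)$ multiplies $\cI$ by $(\psi')^3$. Hence
$\cI\,(dx\wedge dy)^2\,\partial_t^3$ is a global section of
$K^2\otimes f^*K_B^{-3}$. It vanishes along a component of a fiber exactly
when that component is totally geodesic.

At a node we may take the two branches as coordinate axes. Then $h=xyu$ with
$u(0)\neq0$, and $\cI=-2u(0)^3xy+O(3)$. Since $\cI$ vanishes on both axes, it
is $xy$ times a unit. Its divisor is therefore $f^*S+R$, where $R$ is
effective, misses the nodes, and has no vertical component. Numerically,
\[
 R\equiv2K-(3\beta+n)F.
\]
With $K_f=K\otimes f^*K_B^{-1}$, division by the equation of $f^*S$ gives a
homomorphism
\begin{equation}\label{eq:q}
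 q:f^*K_B(S)\longrightarrow K_f^2
\end{equation}
with zero divisor $R$. On each smooth fiber, $q$ is a holomorphic quadratic
differential, defined up to scale.

\begin{proposition}\label{prop:R}
We have $b\ge2$ and $R=mR_0$, where $m=2n/\beta$ and $R_0$ is a smooth curve,
unramified over $B$. Thus $q$ has $\nu=12/m$ zeros on each smooth fiber, all
of order $m$.
\end{proposition}

\begin{proof}
We have $K\cdot F=6$ and $K^2=3\eu(X)=3n+18\beta$. Hence
\begin{equation}\label{eq:R}
 F\cdot R=12,\qquad K\cdot R=18\beta.
\end{equation}
As $K$ is ample, $\beta>0$. The Schwarz lemma gives
$f^*\omega_B\le\omega_X$ for the two K\"ahler forms. Integrating over a
component $D$ of $R$, we obtain
\[
 3\beta\,F\cdot D\le2K\cdot D.
\]
By \eqref{eq:R}, the sum of these inequalities with multiplicities is an
equality. So $f^*\omega_B=\omega_X$ along each $D$. Then $D$ has curvature
$-1$, hence is totally geodesic, and $f$ is a local isometry on each branch
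of $D$.

Since $\|df\|\le1$ everywhere, every such branch is orthogonal to $\ker df$.
Only one complex geodesic through a point has this property. Thus the
components of $R$ are smooth, disjoint and unramified over $B$.

Let $D$ have multiplicity $m$ in $R$, and put $d=F\cdot D$. Adjunction gives
$D^2=d\beta-\frac32d\beta=-d\beta/2$. On the other hand,
$mD^2=R\cdot D=3d\beta-(3\beta+n)d=-nd$. Hence $m=2n/\beta$.
\end{proof}

\subsection{The flat structure on a fiber}\label{ssec:flat}

Uniformize $B^\circ$ by the upper half-plane $\HH$, with coordinate $\tau$
and $y=\operatorname{Im}\tau$. Put $q_\tau=q(d\tau)$, a quadratic
differential on the fiber $F_\tau$. Marking its zeros gives a holomorphic map
$\phi:\HH\to\mathcal T_{4,\nu}$ to Teichm\"uller space. Royden's theorem
\cite{Royden} says that $\phi'(\tau)$ has Teichm\"uller norm at most
$1/(2y)$. If equality holds at a point, then $\phi$ is an isomorphism onto a
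Teichm\"uller disk \cite[Theorem~5]{EKK}.

\begin{proposition}\label{prop:teich}
The map $\phi$ is an isomorphism onto the Teichm\"uller disk of
$(F_\tau,q_\tau)$.
\end{proposition}

\begin{proof}
Let $\mathcal A(\tau)=\int_{F_\tau}|q_\tau|$. The function
$\log(\mathcal A/y)$ descends to $B^\circ$. Near a critical value, normalize
$\tau$ so that $t=e^{2\pi i\tau}$ is a coordinate on $B$. Then $d\tau$
generates $K_B(S)$. On the neck $z_1z_2=t$ we have
$|q_\tau|\le C|dz_1/z_1|^2$, so $\mathcal A=O(y)$. Thus
$\log(\mathcal A/y)$ is bounded above.

We claim that it is subharmonic. Let $\widehat F_\tau$ be the double cover on
which $q_\tau$ becomes the square of an abelian differential $\omega_\tau$.
If $q_\tau$ is already a square, take $\widehat F_\tau=F_\tau$. These curves
form a holomorphic family by Proposition~\ref{prop:R}. Fix $\tau_0$. Choose a
real symplectic homology basis, with normalized differentials $\eta_j$ and
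period matrix $\Pi$, so that $\Pi(\tau_0)=iI$ and $\omega_{\tau_0}$ is a
multiple of $\eta_1$. Up to constant factors,
\[
 \omega_\tau=\sum a_j(\tau)\eta_j,\qquad a(\tau_0)=e_1,\qquad
 \mathcal A=\bar a^{\mathsf T}(\operatorname{Im}\Pi)\,a,
\]
with $a$ holomorphic. At $\tau_0$, put $w=\Pi'e_1/(2i)$ and $u=a'+w$. Direct
differentiation gives
\[
 \partial_\tau\partial_{\bar\tau}\log\mathcal A
 =|u|^2-|u_1|^2-|w|^2\ge-|w|^2.
\]
Represent $\phi'(\tau_0)$ by a Beltrami differential $\kappa$ of least norm,
and lift it to $\widehat F_{\tau_0}$. Rauch's variational formula
\cite{Rauch} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:rauch}
 |w|=\max_{\|\eta\|=1}\left|\int\eta_1\eta\,\kappa\right|
 \le\|\kappa\|_\infty\le\frac1{2y},
\end{equation}
where $\eta$ ranges over abelian differentials. Since
$\partial_\tau\partial_{\bar\tau}\log y=-1/(4y^2)$, the claim follows.

A subharmonic function on $B^\circ$ that is bounded above is constant. So
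\eqref{eq:rauch} consists of equalities. The first forces $\eta$ to be a
multiple of $\eta_1$, and $\kappa$ to be a multiple of
$\bar q_{\tau_0}/|q_{\tau_0}|$. The second shows that $\phi$ maps
isomorphically onto the Teichm\"uller disk tangent to $\kappa$.
\end{proof}

The monodromy therefore acts on $(F,q)$ by affine maps. Their derivatives
form a lattice $H\cong\pi_1(B^\circ)$ that uniformizes $B^\circ$.

\begin{lemma}\label{lem:cylinder}
In each direction of a saddle connection, $(F,q)$ consists of one cylinder.
Its two boundary circles have disjoint images in $F$.
\end{lemma}

\begin{proof}
By Veech's theorem \cite{Veech}, $F$ is a union of cylinders in this
direction, and some parabolic affine map is a product of nonzero powers of
the twists in all of them. A power of this map lies in the monodromy group.
It is then a power of the monodromy around one critical value, which is a
single Dehn twist. Since $q$ has no poles, the cores of distinct maximal
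cylinders are essential and not isotopic. So there is one cylinder.

Suppose that a saddle connection appears on both boundary circles. The
parallelogram spanned by its two copies closes up to a cylinder in another
direction. This cylinder must fill $F$, which makes $F$ a torus. Hence each
boundary circle is glued only to itself.
\end{proof}

By the \emph{pillow} we mean the flat sphere obtained by doubling the unit
square.

\begin{proposition}\label{prop:pillow}
After a linear change of the flat structure, $(F,q)$ is a degree-$d$ cover of
the pillow, branched only at its four corners. Either $d=5$ and all local
degrees over the corners are $5$, or $d=9$ and they are all $3$. Every
essential simple closed curve in the complement of the corners has connected
preimage. The derivatives of all affine maps of $F$ lie in $\PSL$, and all
cusps of $H$ have width $2d$.
\end{proposition}

\begin{proof}
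Make one cylinder horizontal, of height $1$. Make a saddle connection that
crosses it once vertical, and scale the vertical cylinder to have width $1$.
The boundaries of the two cylinders cut $F$ into $N$ unit squares. The
holonomy vectors of saddle connections are integral, and they include $(0,1)$
and a vector $(1,*)$. So they generate $\Z^2$, and derivatives of affine maps
lie in $\PSL$.

Move any rational direction to the horizontal by an element of
$\mathrm{SL}_2(\Z)$. The vertical components of the holonomy vectors generate
$\Z$, and they are multiples of the height of the cylinder. So the cylinder
has height $1$ and circumference $N$. The monodromy around a critical value
is a single twist in such a cylinder, so every cusp of $H$ has width $N$.
Computing the index of $H$ from the cusp widths and from the hyperbolic area
gives $nN=6(\beta+n)$. Hence
\[
 N=6+12/m=6+\nu.
\]
As $\eu(F)=-6$, the tiling has $N-6=\nu$ vertices. Thus every vertex is a
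zero of $q$, with cone angle $(m+2)\pi$.

By Lemma~\ref{lem:cylinder}, each vertex lies on exactly one side of the
horizontal cylinder and on exactly one side of the vertical cylinder. This
colors the vertices with four colors, all of which appear on each square.
Map each square isometrically to the front or the back of the pillow,
respecting colors and orientation. We get a branched cover of degree $d=N/2$,
with local degree $m+2$ at each vertex. Each corner has $\nu/4$ preimages, so
$4$ divides $\nu=12/m$. Hence $(m,d)=(3,5)$ or $(1,9)$.

An essential simple closed curve is isotopic to the core of a cylinder of
rational slope on the pillow. The preimage of that open cylinder is a union
of maximal cylinders of $F$. It is connected by Lemma~\ref{lem:cylinder}.
\end{proof}

\subsection{Covers of the $4$--punctured sphere}\label{ssec:covers}

\begin{lemma}\label{lem:perm}
In Proposition~\ref{prop:pillow} we have $d=5$. The cover is cyclic, with
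exponents $(1,1,1,2)$ up to order and a common multiplier.
\end{lemma}

\begin{proof}
Let $s_1s_2s_3s_4=1$ be the monodromy permutations. Label the sheets by
$\Z_d$ so that the $d$--cycle $\rho=s_1s_2$ is $i\mapsto i+1$. Put
$u_1=s_4^{-1}$ and $u_2=s_3^{-1}$, so that $u_1u_2=\rho$. Applying Hurwitz
moves to the first two and the last two branch points, we see that
\begin{equation}\label{eq:cycles}
 s_j\,\rho^tu_k^{-1}\rho^{-t}\ \text{ is a $d$--cycle}
 \qquad(j,k\in\{1,2\},\ t\in\Z),
\end{equation}
because it is the monodromy of an essential simple closed curve. This
condition is symmetric in the two factorizations of $\rho$.

The \emph{displacements} of a permutation $s$ are the elements
$s(i)-i\in\Z_d$. They sum to zero along each cycle. Let $\Delta$ be the set
of displacements of $s_1$ and $s_2$, and $\Delta'$ that of $u_1$ and $u_2$.
The permutations in \eqref{eq:cycles} have no fixed points, so
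$\Delta\cap\Delta'=\emptyset$. In either factorization, $x\mapsto1-x$ takes
the displacements of one factor to those of the other, with multiplicities.
In particular, neither $0$ nor $1$ occurs.

Let $d=5$. By symmetry we may assume $\Delta=\{3\}$ and $\Delta'=\{2,4\}$.
Five elements of $\{2,4\}$ sum to zero only if they are equal. Hence
$s_1=s_2=\rho^3$ and $\{s_3,s_4\}=\{\rho^3,\rho\}$, as claimed.

Let $d=9$. The involution $x\mapsto1-x$ pairs $2$ with $8$, $3$ with $7$, and
$4$ with $6$, and it fixes $5$. The displacements along a $3$--cycle form one
of the triples
\[
 225,\ 234,\ 288,\ 333,\ 378,\ 468,\ 477,\ 558,\ 567,\ 666.
\]
We may assume $2,8\notin\Delta$, so $s_1,s_2$ use only $333,477,567,666$.
They cannot use only $333$ or only $666$, so $\Delta\supset\{3,4,6,7\}$. Then
$u_1,u_2$ use only $225,288,558$. They cannot use only $288$, as $2$ and $8$
occur equally often. Thus $5\in\Delta'$, and $s_1,s_2$ use only
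$333,666,477$.

Along each cycle of $s_1$ or $s_2$, the displacement is now constantly $0$ or
constantly $1$ modulo $3$. Since $s_1s_2=\rho$, the cycles of $s_1$ and $s_2$
through any sheet are of different kinds. By transitivity, one of $s_1,s_2$,
call it $v$, uses only $333$ and $666$, and the other uses only $477$. So $v$
acts on each residue class modulo $3$ as $\rho^{\pm3}$. Both signs occur,
since $3,6\in\Delta$.

The order-$3$ permutation $u_1$ permutes the three residue classes
cyclically. Transport $\rho^3$ from one class to the others by $u_1$. This
gives a permutation $z$ that commutes with $u_1$ and acts on each class as
$\rho^{\pm3}$.

If $z=\rho^3$, then the displacement of $u_1$ at $i$ depends only on $i$
modulo $3$, and the same holds for $u_2$. All cycles of $u_1$ then have the
same triple, and those of $u_2$ have its image under $x\mapsto1-x$. But the
images of $225,288,558$ are $588,228,255$, and none of these is in the list.

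So both signs occur in $z$. Then $v=\rho^tz^{\pm1}\rho^{-t}$ for some $t$,
and $v$ commutes with $\rho^tu_1^{-1}\rho^{-t}$. Their product has order at
most $3$, contradicting \eqref{eq:cycles}.
\end{proof}

\subsection{Classification}\label{ssec:class}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:perm}, $m=3$, so $n=3(b-1)$ and
$\eu(X)=n+6\beta=15(b-1)$. The flat surface $(F,q)$ is, up to the linear
action, the same for all $f$. Its Teichm\"uller disk $\mathcal D$
parametrizes the curves $\eta^5=p(t)$, where $p$ is a cubic with distinct
roots.

We first show that the affine group is $\cG$. The group $\PSL$ acts linearly
on the pillow, fixing the corner of exponent $2$. The lifts of these maps
form $\cG$. An affine map with trivial derivative preserves the two cylinder
decompositions, so it descends to an element of the Klein four-group of the
pillow. It multiplies all exponents by a common unit, and hence fixes the
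corner of exponent $2$. The four-group acts freely on the corners, so the map
is a deck transformation. With Proposition~\ref{prop:pillow}, this proves the
claim.

The twists in the cylinders are the conjugates of $U^{10}$. Each is a twist
about a curve separating $F$ into two genus-2 pieces
\cite[Section~3.2]{BSS}. This describes the singular fibers. It also shows
that $H=H_T$ for a $10$--regular triangulation $T$ of $B$, and that
$\mu\in\cL_T$. The fibration is recovered from $\mu$: over $B^\circ$ it is
the quotient by $\mu(H)$ of the universal curve over $\mathcal D$, and its
stable extension is unique.

Conversely, let $T$ be a $10$--regular triangulation of $\Sigma_b$. Euler's
formula gives $n=3(b-1)$ vertices. Choose standard generators of $H_T$, with
relation $p_1\cdots p_n\prod[a_j,b_j]=1$. In the braid group $B_3$, lift each
$p_i$ to a conjugate of $\sigma_1^{10}$, and lift $a_j,b_j$ arbitrarily. The
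relator becomes a central braid of exponent sum $30(b-1)$, namely
$(\sigma_1\sigma_2)^{15(b-1)}$. Its image in $\cG$ is $Z^{5(b-1)}=1$. So
$\cL_T$ is nonempty. The lift of each $p_i$ is forced, and hence two elements
of $\cL_T$ differ by a character of the closed surface.

An element of $\cL_T$ defines a holomorphic family over $\mathcal D/H_T$. Its
monodromy around each puncture is one Dehn twist, so its stable extension is
a Lefschetz fibration $X\to B$ with smooth total space. We compare it with
the Bauer--Catanese fibration $X_0$ of \cite{BSS}, which is of this form for
some $T_0$. The cusps of $H_T\cap H_{T_0}$ have width $10$, so this subgroup
defines a common unramified cover of the two closed bases. There the two
monodromies differ by a $\Z_5$--character, which a further unramified cover
kills. Thus $X$ and $X_0$ have a common finite unramified cover, and $X$ is a
ball quotient.

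A holomorphic isomorphism of two such fibrations preserves \eqref{eq:q}, so
it conjugates their monodromy groups by an element of $\cG$. Conversely, such
a conjugation gives a holomorphic isomorphism. Since $Z$ is central, the
conjugacy classes over a given $T$ are the $\Aut(T)$--orbits in $\cL_T$.

Smoothly isomorphic fibrations $f,f'$ are holomorphically isomorphic, by the
following variant of an argument in \cite[Proposition~3.3]{BSS}. By Mostow
rigidity \cite{Mostow}, the isomorphism is homotopic to a holomorphic or
antiholomorphic isometry $I$. The map $f'I$ is nullhomotopic on the fibers of
$f$, and hence constant on them. The induced map of bases has degree $1$, so
$I$ is holomorphic. This proves the bijection. The count $7044$ is
Proposition~\ref{prop:count}.

It remains to bound the number of diffeomorphism types. By
\cite[Section~3.5]{BSS}, $H_1(F;\Z)$ is free of rank two over $\Z[t]$ with
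$t=e^{\pi i/5}$, and
\[
 U_*=\begin{pmatrix}t&1\\0&1\end{pmatrix},\qquad
 V_*=\begin{pmatrix}1&0\\-t&t\end{pmatrix}.
\]
Thus $U_*V_*^{-1}$ has determinant $1$ and trace $1+2\cos(\pi/5)>2$, so no
positive power of it fixes a nonzero class. Some such power lies in the
monodromy group. Hence $b_1(X)=2b$, and all holomorphic $1$--forms on $X$
come from $B$. Every isometry between total spaces therefore preserves the
fibrations. By Mostow rigidity, a diffeomorphism type carries at most two
classes, namely a fibration and its complex conjugate.
\end{proof}

\section{Handle monodromies}

We prove Theorem~\ref{thm:B} by studying the homology of a fiber in the
universal cover of $X$. We then return to the genus-19 example.

\subsection{Loops with embedded lifts}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\mu(\gamma)$ is not pseudo-Anosov. After replacing $\gamma$ by
a power, $\mu(\gamma)$ fixes an oriented essential simple closed curve
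\cite[Chapter~13]{FM}. So there is a smooth family of oriented essential
circles $c_t\subset f^{-1}(\gamma(t))$, $t\in\R$, with $c_{t+1}=c_t$. It
sweeps out a torus in $X$, which gives commuting elements
$[c_0],s\in\pi_1(X)$ with $f_*[c_0]=1$ and $f_*s=\bar\gamma$. The group
$\pi_1(X)$ is torsion-free and contains no $\Z^2$, and $\bar\gamma$ has
infinite order. Hence $[c_0]=1$. This first step is taken from
\cite[Proposition~5.3]{BSS}.

Let $\tilde f:\widetilde X\to\widetilde B$ be the map of universal covers.
Its fibers are connected, because $\pi_1(F)$ maps onto $\ker f_*$. The family
lifts to embedded circles $\tilde c_t$ in the fibers $\widetilde F_t$ over a
line $L=\tilde\gamma(\R)$, with $s(\tilde c_t)=\tilde c_{t+1}$. Put
$M=\tilde f^{-1}(L)$. As $L$ is embedded, $M\cong\widetilde F_0\times\R$, and
$s$ preserves $M$.

The circle $L/\langle\bar\gamma\rangle$ is a core of the open annulus
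$A=\widetilde B/\langle\bar\gamma\rangle$. Up to homotopy, the pullback of
$f$ to $A$ is obtained from its restriction to this core by attaching one
$2$--cell for each critical point. The same description passes to covers. So
$H_3(\widetilde X,M)=0$, and $H_2(\widetilde X,M)$ is a free
$\Z[s^{\pm1}]$--module. Since $\widetilde X$ is contractible,
\[
 H_2(M)=0,\qquad H_1(M)\ \text{is a free $\Z[s^{\pm1}]$--module}.
\]
In particular, $\widetilde F_t$ is noncompact, and $H_1(M)$ has no nonzero
finitely generated subgroup preserved by $s$.

The class of $\tilde c_0$ is fixed by $s$, so it is zero. Hence each
$\tilde c_t$ bounds a unique compact subsurface
$W_t\subset\widetilde F_t$. These subsurfaces vary by isotopy, and
$s(W_0)=W_1$ by uniqueness. The image of $H_1(W_0)$ in
$H_1(M)=H_1(\widetilde F_0)$ is therefore preserved by $s$, and so it is
zero. Thus $W_0$ contains no two curves with nonzero algebraic intersection.
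It is a disk, and $c_0$ is nullhomotopic in its fiber, a contradiction.
\end{proof}

\subsection{The genus-19 fibration}\label{ssec:19}

The fibration $X\to E$ of \cite[Section~2]{BSS} is pulled back from an
orbifold fibration. Its monodromy is the restriction of the homomorphism
\[
 \mu:\langle p,q,r,d\mid p^3=q^3=r^3=pqrd=1\rangle\to\Mod(\Sigma_{19}),
 \qquad(p,q,r,d)\mapsto(P,Q,R,t_c),
\]
to the kernel of the $\Z_3$--character with values $(1,1,1,0)$. The curve $c$
meets each of $P(c)$ and $Q(c)$ once
\cite[Propositions~2.7 and~2.14]{BSS}.

\begin{proposition}
Every element of $\pi_1(E)$ is represented by a loop whose monodromy fixes
$c$.
\end{proposition}

\begin{proof}
If two curves $a,a'$ meet once, then $t_at_{a'}(a)=a'$. So $t_{P(c)}t_cP$ and
$t_{Q(c)}t_cQ$ both fix $c$. They are the monodromies of $(pdp^{-1})dp$ and
$(qdq^{-1})dq$. On setting $d=1$, these elements become the generators $p,q$
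of the $(3,3,3)$ triangle group. The stabilizer of $c$ thus maps onto this
group, in which $\pi_1(E)$ is the kernel of the character.
\end{proof}

\section{Holomorphic fibrations with reducible monodromy}

We first express the conclusion of Theorem~\ref{thm:C} as an open condition
on closed $1$--forms, and verify it in a model. We then realize the model on
a ball quotient, and perturb it to a Lefschetz fibration. Throughout,
$E=\C/\Lambda$ is an elliptic curve with coordinate $z$.

\subsection{Invariant cycles}

Let $\omega$ be a closed complex-valued $1$--form on a $4$--manifold $Y$. An
\emph{invariant cycle} for $\omega$ consists of a smooth map
$\Phi:S^1\times S^1\to Y$ and an embedded circle $c'\subset Y$ with the
following properties.
\begin{enumerate}
\item At all points of $c'$ and of the image of $\Phi$, the map
$\omega:T_xY\to\C$ is onto.
\item The circles $c_t=\Phi(\cdot,t)$ are embedded. They and $c'$ are
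nullhomotopic in $Y$ and tangent to $\ker\omega$.
\item The circles $c_0$ and $c'$ meet at exactly one point, where their
tangent vectors are independent.
\item The integral of $\omega$ over $\Phi(\theta,\cdot)$ is nonzero.
\end{enumerate}

\begin{lemma}\label{lem:open}
Suppose that $\omega$ has an invariant cycle. Then so does every closed form
that is sufficiently $C^\infty$--close to $\omega$ near that cycle. If
$\omega=f^*dz$ for a Lefschetz fibration $f:Y\to E$, then the monodromy along
some loop that is nontrivial in $E$ fixes a nonseparating curve.
\end{lemma}

\begin{proof}
Let $\omega'$ be the nearby form. Since $c_t$ is nullhomotopic,
$\Phi^*(\omega'-\omega)=\epsilon\,dt+du$ for a small constant $\epsilon$ and
a small function $u$. Normalize $u$ to vanish at $c_0\cap c'$. Choose a smooth
family of small disks transverse to $\ker\omega$. Move each $\Phi(\theta,t)$
within its disk so that the integral of $\omega'$ along the move is
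$-u(\theta,t)$. The new map $\Phi'$ is $C^1$--close to $\Phi$, and
$(\Phi')^*\omega'=\Phi^*\omega+\epsilon\,dt$. Correct $c'$ in the same way,
keeping the intersection point. This gives an invariant cycle for $\omega'$.

If $\omega=f^*dz$, then $\gamma(t)=f(c_t)$ is a loop, nontrivial in $E$ by
(4). The same construction with $u$ a small generic constant translates
$\gamma$ off the critical values. The family $c_t$ then shows that
$\mu(\gamma)$ fixes $c_0$, which is nonseparating by (3).
\end{proof}

The next proof follows the classical argument that vanishing cycles joined in
a Dynkin diagram lie in one monodromy orbit.

\begin{lemma}\label{lem:model}
Let $D\to D'$ be an unramified cover of closed Riemann surfaces of genus at
least two. Let $\varphi:D'\to E$ be holomorphic, with nondegenerate critical
points and distinct critical values. Assume that no involution of $D'$ with
fixed points preserves $\alpha=\varphi^*dz$. Let $L\to D$ be a complex line
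bundle with a nowhere zero fiberwise quadratic form $Q:L\to\C$. Then the form
$dQ+\alpha$ on $L$ has an invariant cycle.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the period lattice of $\alpha$ on $D'$. Let $\widehat D'$
be the connected $\Lambda'$--cover on which $\alpha=dh$. Then
$h:\widehat D'\to\C$ is an equivariant branched cover with simple branching
and distinct branch values. Its degree is that of $D'\to\C/\Lambda'$, which
is at least $3$ by the assumption on involutions.

Consider pairs $(s,a)$, where $s$ is a regular value of $h$ and $a$ is a
smooth embedded arc meeting $h^{-1}(s)$ exactly at its two endpoints. Call
two pairs equivalent if they are joined by a path of such pairs. Choose a
disk in $\C$ with connected preimage that contains two branch values $v$ and
$v+\lambda$, with $0\neq\lambda\in\Lambda'$. Join a regular value $s$ to all
the branch values in the disk by disjoint paths. Over each path lies an arc
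through the critical point. These arcs have disjoint interiors, and they form
a connected graph with vertex set $h^{-1}(s)$.

Moving $s$ out along a path, around its branch value, and back acts by the
half twist $\tau_a$ about the corresponding arc $a$. If $a$ and $a'$ share
exactly one endpoint, then $\tau_a\tau_{a'}(a)=a'$, so $(s,a)$ and $(s,a')$
are equivalent. The graph is connected and has at least three vertices. Hence
all its edges are equivalent, and each shares exactly one endpoint with some
other edge.

Sliding $s$ along a path shrinks its arc toward the critical point. So the
arc for $v+\lambda$ is equivalent to the $\lambda$--translate of the arc for
$v$. Concatenating translates, we obtain a smooth path $(s_t,a_t)$,
$t\in\R$, whose value at $t+1$ is the $\lambda$--translate of its value at
$t$. Let $a'$ be an edge sharing exactly one endpoint with $a_0$. We may
assume that the two arcs leave this endpoint in different directions.

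Lift these arcs to the cover $\widehat D$ of $D$ defined by the periods of
$\alpha$, which is a finite cover of $\widehat D'$. After multiplying the
period by an integer, the lifted family is periodic in $D$. In the pullback
of $L$ to $\widehat D$, put
\[
 c_t=\{(x,\zeta):x\in a_t,\ Q(\zeta)+h(x)=s_t\},
\]
and define $c'$ from $a'$ and $s_0$ in the same way. There are two points
over each interior point of an arc, and one over each endpoint. Near an
endpoint, $\zeta$ is a coordinate on the level set of $Q+h$. So these are
smooth circles in the regular set of $Q+h$, and $c_0$ meets $c'$ transversely
in one point of the level set. They are nullhomotopic because they lie over
arcs. Each level set projects injectively to $L$, since a nontrivial deck
transformation adds a nonzero constant to $Q+h$. Doubling the period if
necessary to preserve orientations, we obtain an invariant cycle.
\end{proof}

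\subsection{Generic maps to an elliptic curve}

For a holomorphic map $a=(a_1,\dots,a_r):M\to E^r$ and $\xi\in\C^r$, put
$\omega_\xi=\sum\xi_j\,a_j^*dz$. If $\xi\in\Z^r$, this form comes from the
map $\xi\cdot a:M\to E$.

\begin{lemma}\label{lem:generic}
Let $M$ be a compact quotient of $\BB^1$ or $\BB^2$, and let $a:M\to E^r$ be
a holomorphic immersion. A positive integer multiple of $a$ descends to an
immersion $a':M'\to E^r$ of an unramified quotient of $M$ with the following
property. Every nonempty open cone in $\R^r$ contains a vector $\xi\in\Z^r$
for which $\xi\cdot a'$ has nondegenerate critical points and distinct
critical values.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the group of automorphisms of the ball that preserve the
lifts of all the forms $a_j^*dz$. These forms span every cotangent space, so
$\Gamma'$ acts freely. It is a proper closed subgroup containing the lattice
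$\pi_1(M)$, and so it is discrete by the Borel density theorem. Let $M'$ be
the quotient of the ball by $\Gamma'$. As $\pi_1(M)$ has finite index in
$\Gamma'$, a multiple of $a$ descends to $M'$. From now on, write $M,a$ for
$M',a'$.

We claim that a locally defined holomorphic map $\psi$ of $M$ with
$a\psi=a+\text{const}$ is the identity. Consider the analytic set
$\{(x,x'):a(x')=a(x)+\text{const}\}$. Both of its projections to $M$ are
local embeddings, so its points of dimension $\dim M$ form an open and closed
subset. The component containing the graph of $\psi$ is thus a finite
unramified cover of $M$ under both projections. It lifts to the graph of an
element of $\Gamma'$, which proves the claim.

The set $\{(x,\xi):\omega_\xi(x)=0\}$ is a vector bundle over $M$, of total
dimension $r$. Its projection to $\C^r$ is proper, and $\xi$ is a regular
value exactly when all zeros of $\omega_\xi$ are nondegenerate. The critical
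values form a proper analytic subset. So the given cone contains a regular
value. Near it the zeros are holomorphic submersions
$x_1(\xi),\dots,x_N(\xi)$ to $M$.

Lift $a(x_i(\xi))$ to $\tilde a_i(\xi)\in\C^r$, and put
$v_i(\xi)=\xi\cdot\tilde a_i(\xi)$. This function is homogeneous of degree
one. For integral $\xi$, its class in $E$ is the critical value of
$\xi\cdot a$ at $x_i(\xi)$. Since $\omega_\xi$ vanishes at $x_i(\xi)$, we
have $dv_i=\tilde a_i\cdot d\xi$. If the Hessian of $v_i-v_j$ vanished
identically for some $i\neq j$, then $\tilde a_i-\tilde a_j$ would be
constant. Composing $x_j$ with a local section of $x_i$ would then contradict
the claim. We can therefore choose integral vectors $\xi_0$ and $\eta$, with
$\xi_0$ in the cone, such that
\[
 \partial_\eta^2(v_i-v_j)(\xi_0)\ne0\qquad\text{for all }i\ne j.
\]

Consider the vectors $k\xi_0+t\eta$ for $t=0,\dots,N^2$, where $k$ is a large
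integer. Suppose that each has two equal critical values. Then one pair
$i\neq j$ occurs for three values $t_1<t_2<t_3$. With
$\delta(t)=(v_i-v_j)(k\xi_0+t\eta)$, the number
\[
 (t_3-t_2)\delta(t_1)-(t_3-t_1)\delta(t_2)+(t_2-t_1)\delta(t_3)
\]
lies in $\Lambda$. By Taylor's formula it equals
\[
 \frac{(t_2-t_1)(t_3-t_2)(t_3-t_1)}{2k}\,
 \partial_\eta^2(v_i-v_j)(\xi_0)+O(k^{-2}).
\]
For large $k$ this is nonzero and arbitrarily small, a contradiction.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Start with the Bauer--Catanese fibration $X_0\to G$ over a genus-2 curve
\cite[Section~3]{BSS}. Its lattice has finite index in the Deligne--Mostow
lattice with five weights $2/5$, and is therefore arithmetic
\cite{BC,YY,DM}. Write $G$ as $y^2=p_2(x)p_4(x)$, with $\deg p_i=i$, where
the roots of $p_2$ give regular values of the fibration. This is possible
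because there are six Weierstrass points and three critical values.

The curve $G'$ given by $u^2=p_2(x)$, $v^2=p_4(x)$ is an unramified double
cover of $G$. It maps to the elliptic curve $E:v^2=p_4(x)$, with simple
ramification where $u=0$. Pulling back $X_0$ to $G'$ gives an arithmetic ball
quotient $\BB^2/\Gamma$ with a map $a_1$ to $E$. Along a smooth fiber over a
ramification point, $a_1$ is critical, with nondegenerate normal Hessian.

Let $\omega$ be the lift of $a_1^*dz$ to the ball. The translates of $\omega$
by $\mathrm{PU}(2,1)$ span every cotangent space. The commensurator of
$\Gamma$ is dense, so finitely many translates by its elements span the
cotangent spaces over a compact fundamental domain. Add $\omega$ and the
finitely many $\Gamma$--translates of these forms. The resulting collection
spans every cotangent space, and its periods on some finite-index subgroup
lie in $\Lambda$. We thus get an immersion of a finite cover into $E^r$,
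whose first component is $a_1$.

Apply Lemma~\ref{lem:generic}, and call the result $a:X\to E^r$. Let
$\omega_0$ be the form of its first component. The zero set of $\omega_0$
still has a smooth compact component $D$ with nondegenerate normal Hessian.
So if $L$ is the normal bundle of $D$, a primitive of $\omega_0$ near $D$
satisfies
\[
 h_0(\exp\zeta)=Q(\zeta)+O(|\zeta|^3),\qquad\zeta\in L,
\]
for a nowhere zero quadratic form $Q$.

Next apply Lemma~\ref{lem:generic} to $a|_D$, obtaining a quotient $D'$. The
forms $\omega_\xi$ have no common zero on $D'$, whereas a form preserved by
an involution vanishes at its fixed points. So the vectors $\xi$ whose forms
are preserved by an involution with fixed points lie in finitely many proper
subspaces. Choosing a cone that avoids them, we find an integral vector
$\xi_1$ such that $\alpha=\omega_{\xi_1}|_D$ is as in Lemma~\ref{lem:model}.

Put $\Psi_\epsilon(\zeta)=\exp(\epsilon\zeta)$. As $\epsilon\to0$,
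\[
 \Psi_\epsilon^*(\epsilon^{-2}\omega_0+\omega_{\xi_1})\longrightarrow
 dQ+\alpha
\]
smoothly on compact subsets of $L$. By Lemmas~\ref{lem:open}
and~\ref{lem:model}, the form $\epsilon^{-2}\omega_0+\omega_{\xi_1}$ has an
invariant cycle in $X$ for small $\epsilon$. Hence the vectors $\xi\in\R^r$
for which $\omega_\xi$ has an invariant cycle form a nonempty open cone.

By the choice of $X$, this cone contains an integral $\xi$ for which
$\xi\cdot a$ has nondegenerate critical points and distinct critical values.
In its Stein factorization $X\to E'\to E$, the second map is unramified,
because there are only finitely many critical points. So $X\to E'$ is a
holomorphic Lefschetz fibration over an elliptic curve, with at most one node
in each fiber. Lemma~\ref{lem:open} gives the required loop. Finally, we can
always pass to a smaller cone whose forms are not proportional to any of
those already used. This gives infinitely many fibrations.
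\end{proof}

\appendix
\section{Triangulations of the genus-2 surface}

A $10$--regular triangulation of $\Sigma_2$ has $3$ vertices, $15$ edges and
$10$ triangles. These are the uniform dessins of type $(2,3,10)$; uniform
dessins of genus 2 were studied by Singerman and Syddall \cite{SS}. We need
the automorphism groups as well as the number of triangulations, and we
derive both here.

\begin{proposition}\label{prop:count}
There are twenty $10$--regular triangulations of $\Sigma_2$, distributed as
follows. Here $\Z_2^{\rm h}$ is generated by a hyperelliptic involution, and
$\Z_2^{\rm e}$ by an involution with quotient of genus one.
\[
\begin{array}{c|cccccc}
 \Aut(T)&\Z_{10}&\Z_6&S_3&\Z_2^{\rm h}&\Z_2^{\rm e}&1\\ \hline
 \text{number of }T&1&1&2&5&6&5\\
 |\cL_T/\Aut(T)|&65&105&117&313&325&625
\end{array}
\]
The total number of orbits is $7044$.
\end{proposition}

We use the following notation for a vertex $x$ of any triangulation. Let
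$t_x,p_x,s_x$ be the numbers of triangles with three, two and one corners at
$x$, so that $\deg x=3t_x+2p_x+s_x$. Let $K_x$ be the subcomplex formed by
$x$, the loops at $x$, and the $t_x$ triangles. Counting sides of loops gives
$p_x\equiv t_x\pmod 2$.

The boundary circles of a regular neighborhood of $K_x$ run along $p_x$ sides
of loops in total. We call them the \emph{circles of $x$}, and call the
number of sides along a circle its \emph{length}. We will use one observation
repeatedly.
\begin{itemize}
\item[$(*)$] If every triangle met by a circle of $x$ has two corners at $x$,
then these triangles form the whole star of a vertex. The degree of that
vertex is the length of the circle.
\end{itemize}

\subsection{The weighted count}\label{ssec:mass}

We show that
\begin{equation}\label{eq:mass}
 \sum_T\frac1{|\Aut(T)|}=\frac{111}{10}.
\end{equation}
Label the vertices $A,B,C$, which multiplies this sum by $6$. By $(*)$, a
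vertex $x$ has at most $s_x$ circles. No triangle has two sides glued
together, as this would create a vertex of degree one. The equation
$3t_x+2p_x+s_x=10$ now leaves four types.
\[
\begin{array}{c|c|l|c}
 \text{type}&(t_x,p_x,s_x)&K_x&\text{circle lengths}\\ \hline
 \mathsf a&(0,0,10)&\text{a point}&0\\
 \mathsf b&(0,2,6)&\text{one loop}&1,1\\
 \mathsf c&(0,4,2)&\text{two interlaced loops}&4\\
 \mathsf d&(1,3,1)&\text{one triangle}&3
\end{array}
\]
In each case the automorphisms of $K_x$ act simply transitively on the ways
of gluing it along its circles. So it suffices to count, with weights, the
graphs dual to the edges that are not loops.

Let $2k$ be the number of triangles $ABC$, and let $p_{xy}$ be the number of
triangles $xxy$. For $\{x,y,z\}=\{A,B,C\}$ we have
\begin{equation}\label{eq:balance}
 p_x=p_{xy}+p_{xz},\qquad s_x=2k+p_{yx}+p_{zx}.
\end{equation}
The triangles $ABC$ are the trivalent vertices of the dual graph. The
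components containing them form a $k$--sheeted cover of a theta graph with
edges labeled $AB,BC,CA$. This cover is given by permutations
$\sigma_A\sigma_B\sigma_C=1$ in $S_k$, counted with weight $1/k!$, and the
cycles of $\sigma_x$ are circles of $x$. Each triangle $xxy$ subdivides an
edge labeled $xy$. Any other component is a closed strip, which pairs a
circle of $x$ with a circle of $y$. By $(*)$, it contains triangles of both
kinds $xxy$ and $yyx$.

By \eqref{eq:balance}, $6k=\sum(s_x-p_x)$ and $2k\le s_x$. This leaves the
following cases, in which the types are listed in the order $A,B,C$.

\smallskip
\noindent\emph{Types $\mathsf{aaa}$, $k=5$.}
All three permutations are $5$--cycles. A $5$--cycle is a product of two
$5$--cycles in $8$ ways. The contribution is $24\cdot8/120=8/5$.

\smallskip
\noindent\emph{Types $\mathsf{abb}$, $k=3$.}
Here $p_{BA}=p_{CA}=2$ and there are no strips. The permutations are a
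$3$--cycle and two transpositions, with total weight $1$. Each circle of $B$
receives one triangle $BBA$, which can be done in $2$ ways, and likewise for
$C$. With three labelings, the contribution is $12$.

\smallskip
\noindent\emph{Types $\mathsf{bbb}$, $k=2$.}
Equation \eqref{eq:balance} amounts to $p_{AB}=p_{BC}=p_{CA}$. Suppose first
that the cover consists of two theta graphs. On each of them, each of the
three circles places its triangle on one of two edges, either forward or
backward in the cyclic order $A,B,C$. Three equal choices give one graph.
Otherwise two triangles share an edge, which gives two graphs. The six
choices must be all forward, all backward, or opposite on the two theta
graphs. This contributes $(1+1+2+6\cdot4)/2=14$.

Otherwise exactly one permutation is trivial, say $\sigma_C$. There is one
strip, containing one triangle $AAB$ and one triangle $BBA$, so $p_{xy}=1$
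for all $x\neq y$. The triangles $CCA$ and $CCB$ can be placed in $2$ ways.
Then $AAC$ and $BBC$ each have $3$ positions. With three choices of the
trivial permutation, this contributes $3\cdot18/2=27$.

\smallskip
\noindent\emph{Types $\mathsf{bbc}$, $k=1$.}
Here $p_{AC}=p_{BC}=0$, and one strip joins $A$ to $B$. The only choice is
the order of the two triangles on the edge $AB$ of the theta graph. With
three labelings, the contribution is $6$.

\smallskip
\noindent\emph{Types $\mathsf{acc}$, $k=1$.}
Here $p_{BA}=p_{CA}=4$, and the graph is unique. The contribution is $3$.

\smallskip
\noindent\emph{The case $k=0$.}
One vertex, say $A$, has type $\mathsf b$, and the other two have type
$\mathsf c$ or $\mathsf d$. By connectedness, the two circles of $A$ are
paired with those of $B$ and $C$. Then $s_B=s_C=1$, so the types are
$\mathsf{bdd}$ and the graph is unique. The contribution is $3$.

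\smallskip
The sum is $8/5+12+14+27+6+3+3=333/5$, which proves \eqref{eq:mass}.

\subsection{Symmetric triangulations}\label{ssec:sym}

The group $\Aut(T)$ acts freely on the $30$ oriented edges. A periodic map of
$\Sigma_2$ has order at most $10$, so $|\Aut(T)|\in\{1,2,3,5,6,10\}$. We
describe each symmetry through its quotient of the dual trivalent graph.

\smallskip
\noindent\emph{Order $5$.}
The three vertices are fixed, and the quotient is a doubled triangle. The
branching exponents are $(1,1,3)$, up to order and a multiplier. So $T$ is
unique. It is the base of the family in \cite{BSS}, and its automorphism
group is $\Z_{10}$, which contains the hyperelliptic involution.

\smallskip
\noindent\emph{Order $3$.}
There are four fixed points, all at centers of triangles. The quotient graph
is the planar tree with two trivalent vertices and four leaves. The cover is
determined by dividing the leaves into two pairs, with exponents $1$ and $2$.
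All three divisions are preserved by the half-turn of the tree. One gives
$\Aut(T)=\Z_6$, and the other two give $S_3$.

In the first case the involution fixes all three vertices, so it is
hyperelliptic. In the other two the involutions are not central, so they are
not hyperelliptic.

\smallskip
\noindent\emph{Hyperelliptic involutions.}
The six fixed points are one vertex and five edge midpoints, or three of
each. The quotient graph is planar and determines $T$. It has five trivalent
vertices, and a half-edge for each fixed midpoint.

In the first case there are two faces, of lengths $5$ and $10$. The graph is
a cycle of length $\ell$ with trees attached. A tree with $j$ further
vertices adds $3j+1$ to the length of the face containing it. The face of
length $5$ forces $\ell\in\{5,4,3\}$, and it contains $5-\ell$ bare
half-edges. The remaining $5-\ell$ vertices can be placed in the other face
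in $1$, $3$ and $2$ ways, respectively.

In the second case there are three faces of length $5$. Removing the trees
leaves a theta graph or a dumbbell. A dumbbell needs a tree on each loop,
which makes its third face too long. On a theta graph, each face must contain
one bare half-edge, and these must lie on three different edges. This gives
one graph. In total, seven triangulations have a hyperelliptic involution,
and five of them have no further symmetry.

\smallskip
\noindent\emph{Involutions with quotient of genus one.}
One vertex and one edge midpoint are fixed. Erase the half-edge of the
quotient graph, remembering the side of the edge to which it was attached.
Dually, we obtain a triangulation of the torus with two vertices, four
triangles and a marked oriented edge. If this edge is a loop, the degrees are
$(2,10)$ or $(7,5)$, with the loop at the first vertex. Otherwise they are
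$(3,9)$ or $(8,4)$.

A vertex of degree at most $5$ carries no loop, since $(*)$ would otherwise
give a vertex of degree one. This excludes $(2,10)$. It also excludes
$(7,5)$, as there are only four triangles. In the other two cases, the vertex
of small degree subdivides a face of the one-vertex triangulation or the
one-vertex quadrangulation of the torus. Rotations act transitively on the
edges at that vertex.

So there are two quotient graphs, and neither has a nontrivial automorphism.
Each has four double covers with the prescribed branch points. All
involutions in $\Aut(T)$ are conjugate, so we obtain eight triangulations.
Two of them have group $S_3$, and the other six have no further symmetry.

\subsection{The orbits}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Section~\ref{ssec:sym} gives the numbers of triangulations in the first five
columns. They contribute $\frac1{10}+\frac36+\frac{11}2=\frac{61}{10}$ to
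\eqref{eq:mass}, so five triangulations have trivial automorphism group.

The group $\Aut(T)$ acts affinely on the $625$ points of $\cL_T$. An element
of order prime to $5$ has a fixed point, by averaging. It therefore fixes
$5^{2h}$ points, where $h$ is the genus of its quotient surface. Burnside's
lemma gives
\[
 \frac{625+5}{6}=105,\quad\frac{625+3\cdot25+2}{6}=117,\quad
 \frac{625+1}{2}=313,\quad\frac{625+25}{2}=325
\]
orbits for $\Z_6$, $S_3$, $\Z_2^{\rm h}$ and $\Z_2^{\rm e}$. The number $65$
for $\Z_{10}$ is \cite[Proposition~3.3]{BSS}. Finally,
\[
 65+105+2\cdot117+5\cdot313+6\cdot325+5\cdot625=7044.\qedhere
\]
\end{proof}

\end{document}
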